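\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\pd}{\partial}

\begin{document}

\title{Relating bridge positions in every dimension via perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two isotopic submanifolds of codimension two, both in bridge position in a multisected manifold of any dimension, are related by perturbations and their inverses. The multisection is never stabilized. In higher codimension the same holds after adding one more kind of local move, which is necessary in codimension three. This extends the uniqueness theorems for bridge splittings of links and bridge trisections of surfaces.
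\end{abstract}

\maketitle

\section{Outline}

This paper concerns the uniqueness of bridge positions in high dimensions. A link is in bridge position with respect to a Heegaard splitting if it meets both handlebodies in trivial arcs. Any two bridge positions of a link are related by perturbations, by work of Birman~\cite{Bir} in $S^3$ and Hayashi~\cite{Hay} in general. One dimension higher, Heegaard splittings give way to the trisections of Gay and Kirby~\cite{GK}. Meier and Zupan showed that surfaces can be put in bridge position, proved uniqueness up to perturbation in $S^4$, and conjectured it for all trisected 4-manifolds~\cite{MZ1,MZ2}. Hughes, Kim and Miller proved their conjecture~\cite{HKM}.

Ben Aribi, Courte, Golla and Moussard carried trisections into all dimensions~\cite{BCGM}. A \emph{multisection} of a closed $(n+1)$-manifold is a decomposition $V=V_1\cup\dots\cup V_n$ in which all $n$ pieces meet in a surface $\Sigma$, and every other intersection $V_K=\bigcap_{i\in K}V_i$ is a 1-handlebody. A closed submanifold $S$ is in \emph{bridge position} if it is transverse to every $V_K$ and meets each of these handlebodies in a collection of simultaneously boundary-parallel disks. An isotopy through such positions is a \emph{bridge isotopy}.

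Courte, Moussard, Ren and Zhou recently proved that multisections exist in all dimensions, and that submanifolds of codimension at least two have bridge positions~\cite{CMRZ}; see also~\cite{ABKNP} for 3-manifolds in $S^5$. They ask whether bridge positions are unique up to perturbation~\cite[Question~7.2]{CMRZ}. We prove the following.

\begin{theorem}\label{main1}
Let $S_0$ and $S_1$ be isotopic closed submanifolds of codimension two, both in bridge position in a closed multisected manifold. Then $S_0$ and $S_1$ are related by a finite sequence of bridge isotopies, perturbations, and inverses of perturbations.
\end{theorem}

A perturbation cuts a disk of some $S\cap V_K$ in two by pushing a hypersurface of it out of $V_K$. In higher codimension there is also an \emph{exchange}, in which $S$ passes through a stratum that it generically misses.

\begin{theorem}\label{main2}
In codimension at least three, Theorem~\ref{main1} holds once exchanges are added to the list of moves. In codimension three they cannot be omitted.
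\end{theorem}

We read uniqueness up to perturbation as in~\cite{HKM}, so inverse moves are allowed, and we do not claim that $S_0$ and $S_1$ have a common perturbation. Since conventions for the moves vary, we define ours in full in Section~\ref{sec:folds}, and the theorems refer to those definitions.

The method comes from Meier and Zupan's work on Dehn surgery~\cite[Section~3]{MZ3}. They build a trisection from a framed link and an admissible Heegaard surface. A uniqueness theorem one dimension down, applied to the link exterior, shows that the choice of surface matters only up to stabilizations of one prescribed type. They then treat a handleslide by finding a single surface that is admissible on both sides of it. We make these two steps into an induction. Each stratum is repaired by solving a bridge position problem of lower dimension, the solution is unique up to moves of controlled type, and each singular moment of an isotopy is crossed with one solution that serves on both sides. The induction also reproves the existence of bridge positions, which is due to~\cite{CMRZ}.

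Section~\ref{sec:folds} states the relative theorem on which we induct. Section~\ref{sec:sub} treats the strata $V_K$ with $|K|\geq2$, and Section~\ref{sec:sectors} treats the pieces $V_i$ themselves. The main theorems are deduced in Section~\ref{sec:end}.

\section{Multisections, tangles, and folds}\label{sec:folds}

Manifolds are smooth and compact, but may be disconnected. Corners are rounded when convenient, and $\nu(\cdot)$ is a thin regular neighborhood. We call the elements of $[n]=\{1,\dots,n\}$ \emph{colors}.

A map $f=(f_1,\dots,f_n)\colon V\to\R^n$ defines \emph{strata}
\[V_K=\{x: f_i(x)=\max\nolimits_j f_j(x)\text{ for all }i\in K\},\qquad \emptyset\neq K\subset[n].\]
The $V_i$ are the \emph{sectors}, and $Z_K=Z\cap V_K$ for any $Z\subset V$. A \emph{relation} at $x$ is a nonzero vector $\lambda$, supported on the colors that are maximal at $x$, with $\sum\lambda_i=0$ and $\sum\lambda_i\,df_i=0$. Its two \emph{sides} are the sets of colors where $\lambda$ is negative and where it is positive. We call $f$ \emph{regular} if neither $f$ nor $f|_{\pd V}$ has a relation. In that case $V_K$ is a manifold with corners, of codimension $|K|-1$. Its boundary consists of its \emph{base} $V_K\cap\pd V$ and its \emph{frontier}, the union of the deeper strata. A path of regular maps moves the strata by an ambient isotopy. A properly embedded submanifold $S$ is transverse to the strata exactly when $f|_S$ is regular.

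By a \emph{handle decomposition} of a stratum we always mean one built from a collar of the base using only 0- and 1-handles. A \emph{structure} is a handle decomposition up to isotopy, slides, and canceling pairs. A \emph{multisection} of an $(n+1)$-manifold $V$, possibly with boundary, is a regular map together with a structure on each $V_K$ with $K\neq[n]$. For a multisection in the sense of~\cite{BCGM}, the local model in Section~2 of that paper supplies $f$, and the structures may be chosen at will. Every component of a stratum other than $\Sigma=V_{[n]}$ has nonempty frontier, and so meets $\Sigma$.

\subsection{Trivial tangles}

A \emph{tangle} $\tau$ is a properly embedded submanifold of a stratum, of codimension at least two. A \emph{trivialization} of $\tau$ is a handle decomposition, representing the given structure, in which $\tau$ is a product in the collar, misses the 1-handles, and meets each 0-handle in a linear disk or not at all. We consider it up to isotopies, slides and cancellations that preserve these conditions. The product part of $\tau$ is called \emph{vertical}. If the base is empty, then $\tau$ has a trivialization exactly when it consists of simultaneously boundary-parallel disks. A finite set of points has a unique trivialization.

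A \emph{membrane} for $\tau$ is an embedded half-disk $M$ whose boundary is the union of the disk $M\cap\tau$ and a disk $F$ in the frontier, its \emph{shadow}. To \emph{compress} $\tau$ is to move the frontier across $M$. Two simple changes of a tangle will be important.
\begin{itemize}
\item A \emph{birth} adds a small linear disk next to a point of the frontier that is not on $\tau$.
\item A \emph{pinch} cuts a small linear disk off $\tau$, by compressing along a small linear membrane next to a point where $\tau$ meets the frontier.
\end{itemize}
In both cases a trivialization is carried along by giving the new disk its own 0-handle, attached by one 1-handle. A change of trivialized tangles is \emph{standard} if it is an isotopy, or if an isotopy of the stratum turns it into a birth, a pinch, or the inverse of one. These isotopies may move the frontier within itself. For example, cutting the disk in a 0-handle along a hyperplane is standard.

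Standard changes remain standard after taking the product with a disk. They also remain standard if further collars and handles are attached away from the change. Indeed, tangles and membranes have codimension at least two, so even during an isotopy they can be kept off the finitely many points of the frontier where 1-handles are attached. We use both facts freely.

A transverse codimension zero submanifold $O\subset V$ is \emph{initial} if the strata of $O$ and of $V\setminus O$ have structures that concatenate to those of $V$. Here the interface counts as frontier for $O$ and as base for $V\setminus O$. Then $V\setminus O$ is multisected, and trivializations in $O_K$ and $(V\setminus O)_K$ concatenate to a trivialization in $V_K$. There are two basic examples. A small ball $Q$ is initial, since each nonempty $Q_K$ can be made the 0-handle of a canceling pair. If every $S_K$ with $K\neq[n]$ is trivialized, then $\nu(S)$ is initial, since the exterior of a linear disk in a ball is a collar on the boundary of its neighborhood. Thus \emph{the exterior of a submanifold in bridge position is multisected}.

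\subsection{Folds and moves}

Fix a multisected $V$ and a properly embedded $S\subset V$ of dimension $k\leq n-1$, transverse near $\pd V$. A \emph{position} is an ambient isotopy that starts at the identity and is fixed near $\pd V$, considered up to homotopy rel endpoints. We may view it as moving $S$, or as moving the multisection while $S$ stays fixed. Every construction below comes with an evident isotopy, which varies continuously with the choices involved.

In a generic path of positions $S_t$, transversality fails at finitely many moments, called \emph{folds}. At a fold, time has a nondegenerate interior critical point on the manifold $\bigcup_t(S_t)_U\times\{t\}$, for some $U\subset[n]$. There is then a relation of $f|_{S_t}$ at that point, unique up to scale, whose sides $A$ and $B$ partition $U$. By the Morse lemma with parameters, we may deform the path so that in a small ball $Q$, after subtracting a common function from the $f_i$,
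\begin{equation}\label{eq:fold}
f_i=y_i\ \ (i\in A),\qquad f_j=z_j+s\ \ (j\in B),\qquad S_t=\{s=|u|^2-|v|^2+t,\ e=0\}.
\end{equation}
The coordinates are $(y,z,s,u,v,e)$, where $y\in\R^A$ and $z\in\R^B$ satisfy $\sum a_iy_i=\sum a_jz_j=0$ for some positive weights, $u\in\R^p$, $v\in\R^q$, and $e\in\R^{n-k}$. The \emph{indices} $(p,q)$ satisfy
\begin{equation}\label{eq:index}
p+q=k-|U|+2.
\end{equation}
Reversing time interchanges $(A,q)$ and $(B,p)$. A fold with $p=0$ is a \emph{push from $A$ to $B$}, of index $q$.

\begin{lemma}\label{lem:fold}
Let $\emptyset\neq K\subsetneq U$.
\begin{enumerate}
\item If $K$ contains neither side, then $S_K$ changes by an isotopy, and meets $Q_K$ in one unknotted disk.
\item If $A\subset K$, then $S_K$ is compressed along a membrane and loses a $q$-handle. If $q\leq1$, then $S\cap Q_K$ is a trivial tangle in the ball $Q_K$ both before and after, and this tangle changes by an inverse birth $(q=0)$ or a pinch $(q=1)$.
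\end{enumerate}
The case $B\subset K$ is symmetric.
\end{lemma}

\begin{proof}
Locally $V_K$ is a convex cone, defined in its linear span by one inequality for each color of $U\setminus K$. In case (1) the relation takes both signs on $U\setminus K$. Hence some vector tangent to $S$ points into the interior of the cone, and the claim follows by flowing along it. In case (2), the functions $\xi_j=-f_j\geq0$ for $j\in B\setminus K$, together with $(u,v,e)$, are coordinates on $V_K$. With the weights normalized,
\[S_K=\Big\{\sum a_j\xi_j=|v|^2-|u|^2-t,\ e=0\Big\}.\]
For $t<0$ the membrane is $\{v=0,\ e=0,\ \sum a_j\xi_j\leq-|u|^2-t\}$. The remaining assertions can be read from this equation.
\end{proof}

Let $\cA$ be a family of nonempty proper subsets of $[n]$. An \emph{$\cA$-position} is a transverse position with a trivialization of $S_K$ for each $K\in\cA$. An \emph{$\cA$-move} is a fold between $\cA$-positions that changes $S_K$ in a standard way whenever $K\in\cA$ and $\dim S_K>0$. In particular, $q\leq1$ if $A\in\cA$. An \emph{$\cA$-path} is a sequence of $\cA$-moves and isotopies through transverse positions. It is a \emph{path of pushes} if each of its folds is a push or the inverse of one.

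When $\cA$ consists of all nonempty proper subsets, an $\cA$-move that is a push of index $1$ is called a \emph{perturbation}, and one of index $0$ is called an \emph{exchange}. For links, a perturbation introduces a canceling pair of bridges. For surfaces in 4-manifolds, it splits a disk in a sector along an arc, or splits an arc in a 3-dimensional stratum at a point. The main theorems are special cases of the following.

\begin{theorem}\label{thm:rel}
Suppose that $\cA$ is closed under taking nonempty subsets. Then $\cA$-positions exist, and any two are joined by an $\cA$-path of pushes.
\end{theorem}

We first explain how to trade arbitrary folds for pushes.

\begin{lemma}\label{lem:reduce}
Suppose that $\cA$ consists of singletons. An $\cA$-move with $p,q\geq1$ can be replaced by the following four $\cA$-moves, for some color $l\notin U$:
\begin{enumerate}
\item a push from $U$ to $\{l\}$;
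\item a fold with sides $(A,B\cup\{l\})$ and indices $(p-1,q)$;
\item a fold with sides $(A\cup\{l\},B)$ and indices $(p,q-1)$;
\item the inverse of a push from $U$ to $\{l\}$.
\end{enumerate}
In each sector other than $V_l$, the tangle undergoes the same change as before. Consequently, every $\cA$-path can be replaced by an $\cA$-path of pushes.
\end{lemma}

\begin{proof}
By~\eqref{eq:index} there is a color $l\notin U$. Since $S$ has codimension at least two, there is an arc in $V_U$ from the fold point to $V_{U\cup\{l\}}$ that leaves in an $e$-direction and does not meet $S$ again. Sending a small piece of $S$ along this arc lets us prescribe $f_l$ on it without affecting the differences between the colors of $U$. Write $x=(u,v)$ and $w=|u|^2-|v|^2+t$, rescaled so that $-1\leq t\leq1$. On $S$ we may thus take
\[f_i=y_i-w/2,\qquad f_j=z_j+w/2,\qquad f_l=C(r-|x-x_0|^2),\]
with $C$ large. At $t=-1$ let $x_0=(u_0,0)$ with $|u_0|=1$, and increase $r$ from a negative value to a large one. Next increase $t$ to $1$, and move $x_0$ to $(0,v_0)$ with $|v_0|=1$. Finally decrease $r$ again and retract the piece of $S$.

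A relation involves all of $A$ or none of it, and likewise for $B$. The original fold is now hidden inside $V_l$. The only critical point of $f_l\pm w/2$ gives no relation, because when it lies on the zero level the third group of colors is larger. The folds therefore correspond to the critical points of $|x-x_0|^2$ on the quadric $w=0$ at $t=\pm1$. These are $x_0$ and $-x_0$, and they give the four folds listed. The sector $V_l$ gains a small disk and then loses it. If $A$ is a singleton, then the neck $\{v=0,\ |u|\leq1\}$ of its tangle is moved aside by the growing ball and is cut at the second fold, along a membrane isotopic to the original one. The case of $B$ is symmetric. The last statement follows by induction on $p+q$.
\end{proof}

\section{Substitution in the deeper strata}\label{sec:sub}

In this section and the next, we assume Theorem~\ref{thm:rel} for multisections with fewer than $n$ colors.

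Fix a transverse position and a set $I$ with $2\leq|I|\leq n-1$. Extend $V_I$ past its frontier by a thin collar, inside the locus where the $f_i$ with $i\in I$ agree, and call the result $W$. Merge the colors of $I$ into one color $*$. Then $W_*=V_I$. For $\emptyset\neq K\subset I^c$ we have $W_{K\cup\{*\}}=V_{K\cup I}$, while $W_K$ is a collar of its base in which $S$ is vertical. Hence $W$ is multisected with fewer colors, and Theorem~\ref{thm:rel} applies to $S\cap W$. Let $\cF$ be the family of all nonempty subsets of $I^c$, and let $\cF^*=\cF\cup\{\{*\}\}$.

Choose a tubular neighborhood $W\times Y$ in which $S$ is a product, where $Y$ is a small ball in $\{y\in\R^I:\sum a_iy_i=0\}$ for some positive weights. After subtracting a common function, we can arrange that $f_i=y_i$ for $i\in I$, and that $f_j=\varphi_j(x)$ for $j\notin I$ wherever $f_j$ is close to the maximum. We take the collar in $W$ thin compared with $Y$.

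A position in $W$, viewed with $S$ fixed, replaces $\varphi$ by another map $\psi$. Make the same replacement on $W\times Y$. Near $W\times\pd Y$ only colors of $I$ are maximal, so the new decomposition extends by the old one. It is regular throughout the isotopy, and so defines a position in $V$. We call this operation \emph{substitution}.

\begin{lemma}\label{lem:sub}
Suppose that no member of $\cA$ contains $I$. Substituting an $\cF$-position into an $\cA$-position gives an $\cA$-position. Substituting an $\cF^*$-position gives an $(\cA\cup\{I\})$-position.
\end{lemma}

\begin{proof}
The strata indexed by sets containing $I$ become the strata of $W$ indexed by sets containing $*$. Let $I'\subsetneq I$. If $I'\neq\emptyset$, the pair $(V_{I'},S_{I'})$ changes by a radial isotopy in $Y$. For $\emptyset\neq K\subset I^c$, the fiber of $V_{K\cup I'}$ over $x\in W_K$ is the face indexed by $I'$ of the simplex
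\[\Delta_x=\{y:\max\nolimits_i y_i\leq\max\nolimits_j\psi_j(x)\}.\]
This simplex degenerates to a point only along $W_{K\cup\{*\}}$. After rounding corners, the part of $(V_{K\cup I'},S_{K\cup I'})$ over $W$ is therefore the product of $(W_K,S\cap W_K)$ with a disk. Before the substitution this part was a collar, so the trivializations concatenate.
\end{proof}

The next lemma plays the role of~\cite[Lemma~3.5]{MZ3}.

\begin{lemma}\label{lem:lift}
In the same setting, an $\cF$-path of pushes in $W$ gives an $\cA$-path of pushes in $V$. None of its pushes has a side properly contained in $I$, and those of index at least two have $A\supset I$. An $\cF^*$-path of pushes gives such an $(\cA\cup\{I\})$-path, in which pushes of index at least two have $A\supsetneq I$.
\end{lemma}

\begin{proof}
Consider a push in $W$ from $A$ to $B$. Its index $q$ is at most one unless $*\in A$, and in an $\cF^*$-path it is also at most one if $A=\{*\}$. If $*\in U$, substitution gives a single push of index $q$, with $*$ replaced by $I$. It is a move by the description of the strata in Lemma~\ref{lem:sub}.

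If $*\notin U$, the push occurs simultaneously over a whole simplex $\Delta$, whose size we may take to be constant near the fold. Add a small generic linear function $L(y)$ to the $f_j$ with $j\in B$. On the stratum indexed by $U\cup I'$, time is now the function $|v|^2-L(y)$, where $y$ ranges over a face of $\Delta$. This has a critical point only when the face is a vertex. We obtain one push of index $q$ for each vertex, with sides containing $A$ and $B$ respectively.

In the stratum indexed by $K\cup I'$, the change sweeps linearly across the corresponding face. For $K\subsetneq U$ it is an isotopy, apart from one standard change at the first vertex if $B\subset K$, or at the last vertex if $A\subset K$. For $K=U$, the new part of the tangle is $\{|v|^2=t+L(y)\}$. If the face is not a point, this is a disk that is born at the first vertex, and that disappears $(q=0)$ or is cut in two $(q=1)$ at the last. All of these changes are standard.
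\end{proof}

\begin{proposition}\label{prop:elim}
Suppose that no member of $\cA$ contains $I$. Let two $(\cA\cup\{I\})$-positions be joined by an $\cA$-path of pushes, none of which has $q\geq2$ and $A\subsetneq I$. Then they are joined by an $(\cA\cup\{I\})$-path of pushes. Each push in the new path either comes from an $\cF^*$-path as in Lemma~\ref{lem:lift}, or has the sides and index of an old push with $A\neq I$.
\end{proposition}

\begin{proof}
Call the result of substituting an $\cF^*$-position a \emph{resolution}. By induction and Lemma~\ref{lem:lift}, every $\cA$-position has a resolution, and any two of its resolutions are joined by a path of the required kind. The two given positions are resolutions of themselves. It remains to cross each push of the old path.

Suppose that $A=I$. By~\eqref{eq:fold}, the push is itself a substitution, and its effect on each $W_K$ with $K\in\cF$ is an isotopy or a birth. Hence a resolution of the position after the push is also a resolution of the position before it.

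Suppose that $A\neq I$, and let $Q$ be a small ball supporting the push. On both sides of the push, $S\cap Q_I$ is a trivial tangle. This is clear if $I\not\subset U$, it follows from Lemma~\ref{lem:fold} and the hypothesis if $I\subsetneq U$, and if $I=U$ the tangle has at most two points. Since $Q$ is initial, we may choose a resolution in $V\setminus Q$. It gives resolutions on both sides at once. They differ by the same push, which is now standard in $V_I$ as well.
\end{proof}

\section{Compressing the sectors}\label{sec:sectors}

Substitution does not lower the dimension when $|I|=1$, so the sectors need a separate argument. Throughout this section $\cA$ consists of singletons, and $c$ is a color with $\{c\}\notin\cA$. Let $X$ be the frontier of $V_c$ and let $T=S\cap X$. The manifold $X$ is multisected by the other $n-1$ colors, with $X_K=V_{K\cup\{c\}}$.

\subsection{Markings and admissible positions}

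We use the language of embedded Morse theory; compare~\cite{Per,BP}. A \emph{height function} on $V_c$ is a Morse function that is $0$ on the frontier and $1$ on the base, has critical points of index $n$ and $n+1$ only, and represents the given structure when turned upside down. A \emph{marking} is a height function whose restriction to $S_c$ is Morse, such that the critical points on $S_c$ other than local maxima lie on distinct levels. We call these the \emph{low} points. Markings are considered up to deformations during which the conditions on $S_c$ persist.

A marking without low points is the same thing as a trivialization: introduce a canceling pair of ambient critical points at each maximum, so that the maximum becomes the center of a 0-handle. Births and pinches act on markings by adding a maximum next to the frontier. Let $\cP_m$ be the set of marked $\cA$-positions with $m$ low points, modulo $\cA$-paths whose folds are standard in $V_c$. Thus $\cP_0$ is the set of $(\cA\cup\{\{c\}\})$-positions modulo $(\cA\cup\{\{c\}\})$-paths. We will construct maps
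\[\Phi\colon\cP_m\to\cP_{m-1}\qquad(m\geq1).\]

The lowest low point, of index $a\leq k-1$, has a local membrane. Extend it down to $X$ along a gradient-like flow that is tangent to $S_c$ away from the critical points on $S_c$. The only obstacles are the arcs rising from ambient critical points and from maxima of $S_c$. These meet each level in points, whereas the membrane has codimension at least two. So the marking determines a membrane $M$ up to isotopy, and compressing along $M$ leaves a marking with $m-1$ low points. Let $F\subset X$ be the shadow of $M$, and let $N=\pd F\subset T$.

Suppose that $F$ and $N$ are transverse to the strata of $X$. We compress by lowering $f_c$ on a thin neighborhood of $M$, having first made the differences of the other functions constant along the flow there. This transfers a band $F\times D^b$, with $b=k-a\geq1$, from $S_c$ to the other sectors. The band is colored as its projection to $X$ is. Hence $S_j$ gains a copy of $F_j\times D^b$, parallel to the frontier and attached along $N_j\times D^b$. If $F_j$ is presented as a collar of $N_j$ together with some disks, then $S_j$ changes by an isotopy and some births, and it inherits a trivialization.

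Call a position \emph{admissible} if $T$ is trivialized in every stratum of $X$ other than $\Sigma$. Then $E=X\setminus\nu(T)$ is multisected, and $F$ is a properly embedded disk in $E$ of codimension at least two. Say that $F$ is \emph{adapted} if it is in an $\cA$-position in $E$. By induction we can isotope $M$ so that $F$ is adapted, and compression then gives an element of $\cP_{m-1}$.

\begin{lemma}\label{lem:adm}
This element does not depend on the choice of $M$ with adapted shadow. It is also unchanged by an $\cA$-move between admissible positions, provided that the move is a push, does not have $\{c\}$ as a side, and is a move for all the trivializations of $T$.
\end{lemma}

\begin{proof}
\emph{Step 1: the boundary of $F$ is fixed.} By induction, two adapted positions are joined by an $\cA$-path of pushes in $E$. Consider one such push, from $A$ to $B$. Generically the coordinate $s$ of~\eqref{eq:fold} has nonzero derivative along $D^b$, so the interior of the band stays transverse. The compressed submanifold then has exactly two folds, at the extrema of $s$ on $\pd D^b$. Their sides are $(A\cup\{c\},B)$ and $(A,B\cup\{c\})$. Neither affects $S_c$. Each $S_j$ changes at most once, by the thickening of the change in $F_j$, so both folds are $\cA$-moves.

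\emph{Step 2: the boundary moves.} Let $F_t$ be a generic isotopy of shadows. While $N_t$ is transverse, the motion of $\pd F_t$ extends to an isotopy of $E$ that preserves the strata, and Step~1 applies. So suppose that $N_t\subset T$ has a fold at a point $x$ when $t=0$, with sides $A,B$ and $U=A\cup B$. It suffices to compare one adapted shadow on each side.

If possible, choose a color $l\notin U\cup\{c\}$. Otherwise $x\in\Sigma$, and~\eqref{eq:index} forces $\dim N=n-3$, $b=1$ and $p=q=0$. In this \emph{exceptional case}, choose $l\in A$. Extend the normal ray along which $F$ leaves $x$ to an arc $\alpha$ that ends in the interior of $E_l$. In the first case, let $\alpha$ run vertically through $E_U$ to a point of $E_{U\cup\{l\}}$ and slightly beyond. This is possible because each component of the frontier of $E_U$ meets $\Sigma$. In the exceptional case, let $\alpha$ be short. A thin neighborhood $O$ of $\alpha$ is initial in $E$, since it meets each stratum in a piece of the collar or in a ball that can serve as a 0-handle.

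Isotope $F_t$ so that near $\alpha$ it is $D_t\times[0,1]$, where $D_t\subset N_t$ is a small disk around $x$. We arrange that the functions on it do not depend on the second coordinate $r$, except that $f_l$ is increased by $\chi(r)$. Here $\chi$ vanishes for small $r$, is increasing and strictly convex afterwards, and makes $l$ the only maximal color at $r=1$. Inside $O$, the tangle $F_j$ is vertical for $j\neq l$. The tangle $F_l$ is a trivial disk if $(D_t)_l$ is empty, and is a collar of the disk $(D_t)_l$ otherwise. By induction, put $F_0$ in an $\cA$-position in $E\setminus O$. The same position works for nearby $t$, so $F_t$ is adapted for small $t\neq0$.

Compress along this family, using a band of radius $\delta\rho(r)$, where $\rho$ is linear and decreasing and $\delta$ is small. Away from $\alpha$ the result is transverse for all small $t$. Near $\alpha$, continue the coordinate $r$ down $S$ past the old frontier, and let $\zeta\in\R^b$ be normal to $N_t$ in $T$. Apart from the term $\chi(r)$, the $f_j$ with $j\neq c$ are functions on $T$. We may take $\pd f_c/\pd r>0$, with
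\[f_c=\chi(r)+\frac{|\zeta|}{\delta\rho(r)}-1\]
near the side of the band. Let $\mu$ be a relation on $S$ of unit length. Since $T$ is transverse, $\mu_c\neq0$. The derivative in $r$ gives
\[\mu_c\,\pd f_c/\pd r+\mu_l\,\chi'(r)=0,\]
so $\chi'(r)>0$, and $c$ and $l$ lie on opposite sides. The derivative in $\zeta$ gives $\mu_c=O(\delta)$.

If $l\notin U$, then $\chi'$ is bounded below where $l$ is maximal, so $\mu_l=O(\delta)$ too. Hence $\mu$ takes both signs on $U$, and both sides have at least two elements. This property persists when we perturb the path to a generic one. By Lemma~\ref{lem:fold}, the tangles in all sectors then change only by isotopy.

In the exceptional case, $\mu$ is close to a multiple of the relation of the fold of $N$. Its sides are thus $A$ and $B\cup\{c\}$, and it occurs on $\Sigma$. On the two edges of the band, the intersections with $\Sigma$ occur, to first order in $\delta$, at the times $t=a_l\chi(r)\pm\delta\rho(r)$. Only one of these two functions has a critical point, and it is a nondegenerate minimum. So there is a single fold, a push of index one from $A$ to $B\cup\{c\}$. It affects a sector only if $A=\{l\}$, and then it pinches the thickened disk $F_l\cap O$ off $S_l$. In either case the two compressed positions agree in $\cP_{m-1}$.

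\emph{Step 3: the position changes by a push.} If $c$ is in neither side, the push takes place away from $V_c$ and commutes with compression. Otherwise it restricts to a push of $T$ in $X$, supported in a small ball $Q$. The region $O=\nu(T)\cup Q$ is the same before and after. We claim that $X\setminus O$ has one multisection for which $O\setminus\nu(T)$ is initial in both exteriors.

We check this in each $X_K$ that meets $Q$, after an isotopy of $X_K$ that makes the change small. If the change is an isotopy, then $O_K$ is a regular neighborhood of $T_K$ on both sides. If it is a birth or an inverse birth, or if $K$ is the union of the two sides, then $Q_K$ is a component of $O_K$ and can be taken as a 0-handle. Finally, suppose that it is a pinch. Before the pinch, $Q_K\setminus\nu(T)$ is a piece of the collar of the exterior. Afterwards, let the 1-handle that attaches the new disk run along the frontier through $Q_K$. Deleting $Q_K$ turns this handle into part of the collar of the new base, and leaves the same decomposition as before. This proves the claim.

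Move $F$ off $Q$, and by induction put it in an $\cA$-position in $X\setminus O$. It is then adapted on both sides of the push, and the two compressed positions differ by that same push.
\end{proof}

\subsection{Removing the low points}

Call an $\cA$-path of pushes \emph{shallow} if no push has $\{c\}$ as a side, and every push of index at least two has $c\in A$. Such a path carries markings along. Call a shadow $F$, or a disjoint union of shadows, \emph{tidy} if each $X_K\neq\Sigma$ has a handle decomposition, representing its structure, in which $F$ misses the collar and the 1-handles, and meets each 0-handle in a linear disk, in a linear half-disk with its flat face on $N$, or not at all. We can compress along a tidy shadow whether or not the position is admissible.

\begin{lemma}\label{lem:tidy}
Given an $\cA$-position and finitely many disjoint membranes for $S_c$, there is a shallow path to an admissible position in which the union $F$ of their shadows is tidy. The construction can also be carried out in the complement of an initial region of $X$.
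\end{lemma}

\begin{proof}
If $n=2$ there is nothing to prove. Otherwise, make $F$ transverse, fix $j\neq c$, and form $W$ for $I=\{c,j\}$. We may identify $W$ with a neighborhood of $X_j$ in $X$. Apply the existence statement in $W$, for the family of all proper subsets, to the following submanifolds in turn: the boundary of the first shadow, the rest of that shadow, the same two pieces of each further shadow, and finally the rest of $T$. Each is treated in the exterior of its predecessors, which is multisected.

Concatenating, we obtain handle decompositions of the strata of $W$ in which $T\cup F$ is a product in the collar, misses the 1-handles, and is linear in each 0-handle. In particular $T\cap W$ is in an $\cF$-position. By induction an $\cF$-path of pushes leads to this position from the original one, and by Lemma~\ref{lem:lift} it gives a shallow path in $V$.

After the substitution, the strata $X_K$ with $j\in K$ have the required form. The other strata have only gained collars and handles of the required kinds. Repeating this for each $j\neq c$ finishes the proof. We have used only that $X$ is multisected, which gives the last statement.
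\end{proof}

For a marked $\cA$-position $P$ with $m\geq1$ low points, define $\Phi(P)\in\cP_{m-1}$ by following a shallow path to an admissible position, and then compressing along a membrane with adapted shadow.

\begin{lemma}\label{lem:Phi}
The element $\Phi(P)$ is well defined, and it has the following properties.
\begin{enumerate}
\item If the shadow is tidy in $P$, then $\Phi(P)$ is obtained by compressing $P$ itself.
\item It depends only on the class of $P$ in $\cP_m$.
\item Suppose that an $\cA$-move with $A=\{c\}$ takes $P$ to $P'$ and compresses $S_c$ along the membrane of the lowest low point. Then $\Phi(P)$ is the class of $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two choices of admissible position are joined by a shallow path. Apply Proposition~\ref{prop:elim} to all $I\ni c$ with $2\leq|I|\leq n-1$, in order of increasing size. The path stays shallow, and $S_c$ changes only by isotopy. The hypothesis of the proposition holds at each stage. Indeed, a push with $q\geq2$ and $A\subsetneq I$ would have $c\in A$ and $|A|\geq2$, and such pushes were eliminated earlier. We end with a path to which Lemma~\ref{lem:adm} applies, so $\Phi(P)$ is well defined.

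(1) The neighborhood $O=\nu(F)$ is initial in $X$. The submanifold $T\cap O=N\times D^b$ meets each component of $O_K$ in a linear disk or not at all. Apply Lemma~\ref{lem:tidy} in $X\setminus O$. We get a shallow path, supported away from $M$, to an admissible position in which $F$ is adapted. The same pushes join the two compressed positions.

(2) Consider an $\cA$-move that is standard in $V_c$, supported in a small ball $Q$. We may choose one membrane, disjoint from $Q$, for the markings on both sides. Applying Lemma~\ref{lem:tidy} in $X\setminus Q$ makes its shadow tidy on both sides at once. By (1), the two values of $\Phi$ are represented by positions that differ by the given move.

(3) We have $q\geq1$, because the critical point is not a maximum. Apply Lemma~\ref{lem:reduce} until the fold with side $\{c\}$ has $p=0$. The other folds that appear do not affect $S_c$, so by (2) we may assume that the move is a push. By~\eqref{eq:fold}, its shadow is a small simplex in the coordinates $z$, colored according to the largest $z_j$. This is tidy, so (1) applies.
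\end{proof}

\begin{proposition}\label{prop:sector}
If Theorem~\ref{thm:rel} holds for $\cA$, then it holds for $\cA\cup\{\{c\}\}$.
\end{proposition}

\begin{proof}
Given an $\cA$-position $P$, choose a marking, with $m$ low points say, and put $R(P)=\Phi^m(P)\in\cP_0$. This proves existence. We claim that $R(P)$ does not depend on the marking.

Join two markings by a generic path of height functions, in which ambient critical points of index $n$ and $n+1$ may be created or canceled. By~\cite{Cerf}, the marking changes only when two low points exchange heights, or when a canceling pair of critical points appears or disappears on $S_c$. After applying $\Phi$ to the low points beneath such an event, we may assume that there are none.

If two low points exchange heights, they have disjoint membranes. By Lemma~\ref{lem:tidy} we can make both shadows tidy. By Lemma~\ref{lem:Phi}(1), both orders then give the result of compressing along the two membranes.

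Suppose that a pair of indices $a$ and $a+1$ appears, where $a\leq k-1$. By Lemma~\ref{lem:tidy} we may assume that the position is admissible. Every component of a trivialized tangle of positive dimension reaches the frontier. Hence each component of $T$ contains a point in the interior of $X_B$ for some $B$ with $|B|=a+1$. Move the pair down $S_c$ and along $T$ until it lies next to such a point. There we have coordinates in which
\[f_c=0,\qquad f_j=z_j+s\ \ (j\in B),\qquad S=\{s=w(x),\ e=0\},\qquad x\in\R^{k-a},\]
with $w$ linear. By uniqueness of births~\cite{Cerf}, the new marking arises from creating a canceling pair of critical points of $w$ in the region $w<0$, one of which is a local maximum. Raising this maximum through zero is a push from $\{c\}$ to $B$, and it computes $\Phi$ by Lemma~\ref{lem:Phi}(3).

If $a=k-1$, this push is a pinch of $S_c$, so it returns us to the class of the old marking. If $a<k-1$, we also raise the second critical point through zero. This is a fold with $p=1$. It is an $\cA$-move, because for $|B|=1$ it joins the disk just born to the old tangle by an inverse pinch. It computes the next $\Phi$. Now cancel the pair in the region $w>0$, where $c$ is not maximal. This returns us to the old position and marking without further folds, and the claim is proved.

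Next, $R$ is invariant under $\cA$-moves. If $\{c\}$ is not a side of the move, or if $S_c$ only gains or loses a disk, this follows from Lemma~\ref{lem:Phi}(2). Otherwise we may assume that $A=\{c\}$ and $q\geq1$. Choose a marking whose lowest low point is the handle being removed, and apply Lemma~\ref{lem:Phi}(3).

Finally, any two $(\cA\cup\{\{c\}\})$-positions are joined by an $\cA$-path, so they have the same value of $R$. Using their trivializations as markings, we see that they agree in $\cP_0$. Lemma~\ref{lem:reduce} turns the resulting path into a path of pushes.
\end{proof}

\section{Uniqueness of bridge positions}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We induct on $n$. For $n=1$ there are no conditions and no folds. For $n\geq2$ and $\cA=\emptyset$, take a generic path and apply Lemma~\ref{lem:reduce}. In general, first add the singletons of $\cA$ one at a time, using Proposition~\ref{prop:sector}. Then add the remaining members $I$ in order of increasing size. Existence follows from Lemma~\ref{lem:sub}. Uniqueness follows from Proposition~\ref{prop:elim}, whose hypothesis holds because every nonempty proper subset of $I$ has already been added.
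\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $\cA$ consist of all nonempty proper subsets of $[n]$. Choose structures on the strata, trivializations of the tangles of $S_0$ and $S_1$, and an ambient isotopy from $S_0$ to $S_1$. Theorem~\ref{thm:rel} joins the two positions by an $\cA$-path of pushes. Every push has $A\in\cA$, and hence index at most one, so it is a perturbation or an exchange. In codimension two we have $k=n-1$, and~\eqref{eq:index} gives $q=n+1-|U|\geq1$. Thus there are no exchanges in that case.

Now let the codimension be three. The map $f$ induces a map from $V\setminus\Sigma$ to the unit sphere $S^{n-2}$ of $\R^n/\R(1,\dots,1)$. A perturbation has $|U|=n-1$ and does not cross $\Sigma$, so it preserves the homotopy class of the restriction of this map to $S$. A small linking sphere of $\Sigma$ is in bridge position, and the restriction has degree $\pm1$. A small round sphere centered in the interior of $V_{\{2,\dots,n\}}$, and meeting that stratum in two points, is also in bridge position, but the restriction is null-homotopic. The two spheres are isotopic, so exchanges are needed.
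\end{proof}

The paths we have constructed alternate between perturbations and their inverses, and two perturbations need not commute when their membranes cross. This leaves the following stronger form of the problem.

\begin{question}
In the setting of Theorem~\ref{main1}, can $S_0$ and $S_1$ always be made bridge isotopic using perturbations alone?
\end{question}

\begin{thebibliography}{ABKNP}

\bibitem[ABKNP]{ABKNP}
R.~Aranda, S.~Blackwell, G.~Kim, P.~Naylor, and P.~Pongtanapaisan, \emph{Bridge position of 3-manifolds embedded in the 5-sphere}, arXiv:2604.12182.

\bibitem[BCGM]{BCGM}
F.~Ben Aribi, S.~Courte, M.~Golla, and D.~Moussard, \emph{Multisections of higher-dimensional manifolds}, arXiv:2303.08779.

\bibitem[Bir76]{Bir}
J.~S. Birman, \emph{On the stable equivalence of plat representations of knots and links}, Canad. J. Math. \textbf{28} (1976), 264--290.

\bibitem[BP16]{BP}
M.~Borodzik and M.~Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. \textbf{26} (2016), 57--87.

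\bibitem[Cer70]{Cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[CMRZ]{CMRZ}
S.~Courte, D.~Moussard, Q.~Ren, and X.~Zhou, \emph{Multisections and bridge positions in arbitrary dimensions}, arXiv:2608.00460.

\bibitem[GK16]{GK}
D.~Gay and R.~Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[Hay98]{Hay}
C.~Hayashi, \emph{Stable equivalence of Heegaard splittings of 1-submanifolds in 3-manifolds}, Kobe J. Math. \textbf{15} (1998), 147--156.

\bibitem[HKM20]{HKM}
M.~C. Hughes, S.~Kim, and M.~Miller, \emph{Isotopies of surfaces in 4-manifolds via banded unlink diagrams}, Geom. Topol. \textbf{24} (2020), 1519--1569.

\bibitem[MZ17a]{MZ1}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7343--7386.

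\bibitem[MZ17b]{MZ3}
J.~Meier and A.~Zupan, \emph{Characterizing Dehn surgeries on links via trisections}, arXiv:1707.08955.

\bibitem[MZ18]{MZ2}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886.

\bibitem[Per75]{Per}
B.~Perron, \emph{Pseudo-isotopies de plongements en codimension 2}, Bull. Soc. Math. France \textbf{103} (1975), 289--339.

\end{thebibliography}

\end{document}
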